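\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\bF{\mathbf{F}}
\def\dd{\mathsf{d}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Classification of integrable (2+1)-dimensional
hydrodynamic type systems with irreducible dispersion curve\par}

\vskip1cm\hfill
\begin{minipage}{13.5cm}
{\bf Abstract}

We consider hydrodynamic type systems of $n\ge2$ equations for $n$
functions of three variables whose dispersion curve is irreducible. We
prove that such a system has a pseudopotential if and only if it is
genuinely nonlinear and integrable by hydrodynamic reductions, and we
classify these systems for every $n$. Each of them comes from a
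projective curve, possibly singular, equipped with a first order
differential operator. For $n=2$ this gives the known hypergeometric
family together with all degenerate cases. For $n\ge3$ the dispersion
curve can have geometric genus $g$ if and only if $3g\le n+2$.
\end{minipage}

\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

The subject of this paper is the integrability of quasilinear systems
\begin{equation}\label{sys}
A_1(u)\,u_{t_1}+A_2(u)\,u_{t_2}+A_3(u)\,u_{t_3}=0,
\end{equation}
where $u=(u_1,\dots,u_n)^T$ and the $A_a$ are $n\times n$ matrices.
For $k\in\C^3$ put $A(k)=\sum k_aA_a$. The plane curve $\det A(k)=0$
has degree $n$ and is called the dispersion curve.

Two criteria of integrability are in use. One requires sufficiently
many hydrodynamic reductions \cite{GT,FK1}, the other a scalar
pseudopotential. For $n=2$ Ferapontov and Khusnutdinova \cite{FK2}
showed by computation that both lead to the same differential
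equations for the coefficients. In \cite{FK3} they stated the
expectation that the two criteria agree for all $n$. Odesskii
\cite{O1} found the generic solution of the two-component
classification problem in hypergeometric terms, and extended the
resulting family to all $n$. Further families, related to the Whitham
hierarchies of Krichever \cite{Kr}, were attached to rational and
elliptic curves in \cite{OS1,OS2}, and to smooth curves of any genus,
with confluent versions, in \cite{O2}. A classification programme
based on Gibbons--Tsarev systems was proposed in \cite{OS3,OS4} and
developed in \cite{O3}; see \cite{Ca} for the geometry of the
reductions. For $n>2$ we know of completeness results only within
special classes, such as the Hamiltonian systems of \cite{FMS}.

Here we compare the two criteria and solve the classification problem
for all $n$, provided the dispersion curve is irreducible. The answer
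involves the following algebraic objects.

\st{Definition.} A {\it datum of degree $n$} consists of
\begin{itemize}
\item a reduced irreducible projective curve $Y$;
\item a torsion-free sheaf $\cW$ of rank one on $Y$ with
$H^0(\cW)=H^1(\cW)=0$;
\item a line bundle $\cL$ of degree $n$ and a differential operator
$\dd:\cW\to\cL$ of order exactly one;
\item sections $\omega_1,\omega_2,\omega_3$ of $\cL$ which have no
common zero and map $Y$ birationally onto a plane curve.
\end{itemize}

\st{Theorem.} {\it Let $n\ge2$ and let the polynomial $\det A(k)$ be
irreducible. Near a generic point $u$ the following conditions are
equivalent:

{\rm(a)} the system \eqref{sys} is genuinely nonlinear and integrable
by hydrodynamic reductions;

{\rm(b)} it possesses a pseudopotential;

{\rm(c)} it is equivalent to the system \eqref{model} attached to a
datum of degree $n$.}

\medskip
The classification result of \cite{O1} is the case where $n=2$ and the
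symbol of $\dd$ has five simple zeros. Systems attached to smooth
curves appear, in other forms, in \cite{O1,OS2,O2}, and we do not claim
their existence as new. What the Theorem adds is the completeness of
the list and the equivalence of (a) and (b). Singular curves are
necessary for completeness as soon as $n\ge3$. The Theorem also gives
the sharp bound $3g\le n+2$ for the geometric genus of the dispersion
curve.

The paper is arranged as follows. Section 1 contains definitions and
some linear algebra. In Section 2 we attach a system to a datum and
prove (c)$\Rightarrow$(b). Section 3 proves (a)$\Leftrightarrow$(b),
and Section 4 proves (b)$\Rightarrow$(c). In Section 5 we make the
answer explicit for $Y=\PP^1$, which covers $n=2$. Section 6 treats
higher genus and singular curves.

\section{Dispersion curves, pseudopotentials and reductions}

We work in the complex analytic category, with $u$ in a domain
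$U\subset\C^n$ which is shrunk around a generic point whenever needed.
Two systems are {\it equivalent} if they differ by a change of the
variables $u$, a linear change of the $t_a$, and left multiplication
by an invertible matrix depending on $u$.

Let $\det A(k)$ be irreducible. Denote by $\Gamma\subset\PP^2\times U$
its zero set, by $\Gamma_u$ the fibres, and by $X$ the normalization of
$\Gamma$. We may assume that $X\to U$ is a smooth family of compact
connected Riemann surfaces normalizing the curves $\Gamma_u$. Fix the
following meromorphic objects on $X$: a function $\zeta$ which is
nonconstant on the fibres, a vector $k$ representing the map to
$\PP^2$, and a nonzero row $\ell$ and column $r$ with
$$\ell A(k)=0,\qquad A(k)r=0.$$
A prime means $\partial_\zeta$. For $v\in\C^n$ we write $\partial_v$
for the derivative in $u$ along $v$ at fixed $\zeta$.

The derivative of $\det A(k)$ along $e\in\C^3$ equals
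${\rm tr}({\rm adj}A(k)\,A(e))$. So at a smooth point of $\Gamma_u$ the
matrix $A(k)$ has corank one. If $\ell,r$ are scaled to be finite and
nonzero there, the tangent line is $\{e:\ell A(e)r=0\}$.

\st{Lemma 1.} (i) Let a line $\Lambda$ meet $\Gamma_u$ in distinct
points $q_1,\dots,q_n$. Then the $r(q_i)$ form a basis, so do the
$\ell(q_i)$, and $\ell(q_i)A(e)r(q_j)=0$ for $e\in\Lambda$, $i\ne j$.

(ii) Let $q$ be a generic point of $\Gamma_u$ and let
$q_1,\dots,q_{n-2}$ be the other points of $\Gamma_u$ on the tangent at
$q$ (the {\it residual points} of $q$). Then $r(q),r'(q)$ and the
$r(q_j)$ form a basis. The covectors $\ell A(k')$ and $\ell'A(k')$,
taken at $q$, form a basis of the annihilator of the $r(q_j)$. Moreover,
$\ell A(k')r=0$ and $\ell'A(k')r\ne0$ at $q$.

\st{Proof.} Let $e_0,e_1$ span the line, with $A(e_0)$ invertible. The
intersection points correspond, with multiplicities, to the
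eigenvalues of $B=A(e_0)^{-1}A(e_1)$. The right and left eigenvectors
are $r$ and $\ell A(e_0)$. This gives (i).

A generic tangent has simple contact and is transversal to the curve
elsewhere. For (ii) take $e_1=k$ and $e_0=k'+\tau k$ with generic
$\tau$, so that $0$ is a double eigenvalue and the others are simple.
The identities $A(k)r'=-A(k')r$ and $\ell'A(k)=-\ell A(k')$ show that
$r,r'$ and $\ell A(e_0),\ell'A(e_0)$ are, up to sign, right and left
Jordan chains for the eigenvalue $0$. The second pair has the same span
as $\ell A(k'),\ell'A(k')$. Finally, $\ell A(k')r=-\ell A(k)r'=0$, and
the pairing of the two root subspaces is nondegenerate. $\square$

\medskip
{\it Pseudopotentials.} Let $\bF=(F_1,F_2,F_3)$ depend on $u$ and on a
parameter $\xi$, with $\bF_\xi\ne0$. Eliminating $\xi$ from
$\Psi_{t_a}=F_a(\xi,u)$ leaves two equations for $\Psi$. Their
compatibility condition is
$\sum_{a,i}(\bF_\xi\times\bF_{u_i})_a\,u_{i,t_a}=0$ for all $\xi$. One
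calls $\bF$ a pseudopotential for \eqref{sys} if this condition is
equivalent to \eqref{sys}. As in \cite[Lemma 2]{O1}, this means that
\begin{equation}\label{ps}
\det(e,\bF_\xi,\partial_v\bF)=\tilde\ell\,A(e)v
\qquad(e\in\C^3,\ v\in\C^n)
\end{equation}
for a row $\tilde\ell(\xi,u)$ whose $n$ entries are linearly
independent as functions of $\xi$.

Putting $e=\bF_\xi$ we get $\tilde\ell A(\bF_\xi)=0$, so
$[\bF_\xi]\in\Gamma_u$. This point moves with $\xi$. Otherwise
$A(\bF_\xi)=0$, and $\det A(k)$ would be a form in two variables, hence
reducible. Thus we may take $\xi=\zeta$ and view $\bF$ as a function on
an open subset of $X$. Then $\bF'$ is proportional to $k$, and
$\tilde\ell$ to $\ell$.

\medskip
{\it Reductions.} We follow \cite{FK1,OS4}. One looks for solutions
$u(R^1,\dots,R^N)$ in which the gradient of $R^i$ is proportional to
$k(p_i)$ for a point $p_i(R)$ of the curve. With
$\partial_i=\partial/\partial R^i$, the conditions are that
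$\partial_iu$ is proportional to $r(p_i)$ and that
$\partial_ik(p_j)\in\langle k(p_i),k(p_j)\rangle$ for $i\neq j$.
Normalize the first component of $r$ to be $1$, which Lemma 1(i)
allows, and use one letter for a point and its $\zeta$-coordinate. Put
\begin{equation}\label{f}
f(p,q)=-\frac{\det(k(p),k(q),\partial_{r(p)}k(q))}
{\det(k(p),k(q),k'(q))},\qquad
D_i=\partial_{r(p_i)}+\sum_{j\ne i}f(p_i,p_j)\,\partial_{p_j}.
\end{equation}
This choice of $f$ is equivalent to
\begin{equation}\label{Dk}
D_ik(p_j)\in\langle k(p_i),k(p_j)\rangle,\qquad i\ne j.
\end{equation}
The system \eqref{sys} is {\it integrable by hydrodynamic reductions}
if, for some symmetric function $h(p,q)$ depending also on $u$, the
Gibbons--Tsarev system
\begin{equation}\label{GT}
\partial_iu=\epsilon_i\,r(p_i),\quad
\partial_ip_j=\epsilon_i\,f(p_i,p_j),\quad
\partial_i\epsilon_j=\epsilon_i\epsilon_j\,h(p_i,p_j)\qquad(i\ne j)
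\end{equation}
is compatible. That is, $[\partial_1,\partial_2]$ must annihilate $u$,
$p_3$ and $\epsilon_3$ identically. The first two of these conditions
say that
\begin{equation}\label{comm}
[D_1,D_2]=h(p_1,p_2)\,(D_1-D_2)\quad\mbox{on functions of }(p_3,u).
\end{equation}
Applying \eqref{comm} to $u$ shows that $h$ is meromorphic on
$X\times_UX$. Hence \eqref{comm} holds globally as soon as it holds
locally.

Finally, define the covector $\mu(v)=\det(k,k',\partial_vk)$, which
measures the displacement of $\Gamma_u$ when $u$ moves along $v$. The
system is {\it linearly degenerate} if $\mu(r)\equiv0$ on $X$.
Otherwise we call it {\it genuinely nonlinear}. Expanding \eqref{f}
gives
\begin{equation}\label{pole}
f(p,q)=\frac{2\mu(r)}{\det(k,k',k'')}\cdot\frac1{p-q}+O(1),
\end{equation}
so genuine nonlinearity means that $f$ has a pole on the diagonal.

\section{Construction of a system from a datum}

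Fix a datum of degree $n\ge2$. In rational trivializations,
$\dd=P\partial_\zeta+Q$ with rational functions $P\ne0$ and $Q$. The
requirement is that $\dd$ maps local holomorphic sections of $\cW$ to
those of $\cL$. Call a point of $Y$ {\it ordinary} if it is smooth and
the symbol of $\dd$ does not vanish there. Near such a point a nonzero
solution of $\dd\psi=0$ generates $\cW$. It identifies $\cW$ with
functions, $\cL$ with 1-forms and $\dd$ with the usual differential.
This identification is unique up to a constant factor. Continuing it,
we view sections of $\cW$ as multivalued functions.

We deform $Y$ by Schiffer variations. The fields will be the critical
values of $\int\omega_1$, a choice familiar from \cite{Kr,Du}.

After a linear change of the $\omega_a$, the section $\omega_1$ has
simple zeros $q_1,\dots,q_n$, all ordinary. Near $q_i$ fix an
identification as above and a coordinate $\zeta_i$ with
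$\omega_1=d(\zeta_i^2)$. For small $\rho>0$ put
$Y^\circ=Y\setminus\bigcup_i\{|\zeta_i|\le\rho\}$. For small
$u\in\C^n$ let $Y_u$ be obtained by gluing the discs
$B_i=\{z_i:|z_i^2+u_i|<4\rho^2\}$ to $Y^\circ$ along the annuli
$\rho<|\zeta_i|<2\rho$ by
\begin{equation}\label{glue}
\zeta_i^2=z_i^2+u_i,
\end{equation}
with the branch $z_i=\zeta_i$ at $u=0$. We keep the name $q_i$ for the
point $z_i=0$. Extend $\cW$ and $\cL$ from $Y^\circ$ to sheaves
$\cW_u,\cL_u$ on $Y_u$ by taking holomorphic functions and 1-forms on
the discs.

The sheaves $\cW_u$ form a flat family. By semicontinuity they have no
cohomology for small $u$. By Grauert's theorem all direct images of the
family vanish, so $H^0$ and $H^1$ vanish on the total space too. Let
$F_a^{(i)}$ be a primitive of $\omega_a$ on $|\zeta_i|<2\rho$. It
follows that there is a unique $\psi_a(u)\in H^0(Y^\circ,\cW)$,
holomorphic in $u$, such that
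\begin{equation}\label{cousin}
F_a^{(i)}+\psi_a(u)\ \mbox{ extends holomorphically from the annulus to }
B_i,\quad i=1,\dots,n.
\end{equation}
By uniqueness $\psi_a(0)=0$, and $\psi_1\equiv0$ because of
\eqref{glue}. On a small disc of ordinary points of $Y^\circ$ put
\begin{equation}\label{F}
F_a=\int\omega_a+\psi_a(u).
\end{equation}

The forms $\omega_a(u)=\omega_a+\dd\psi_a(u)$ extend to sections of
$\cL_u$. The functions $x=\omega_2(u)/\omega_1(u)$ and
$y=\omega_3(u)/\omega_1(u)$ are regular on $Y_u$ outside the points
$q_j$, where
$$x=\frac{b_j(u)}{z_j}+O(1),\qquad y=\frac{c_j(u)}{z_j}+O(1),\qquad
(b_j,c_j)\ne(0,0).$$
Since $\cW_u$ has no cohomology, it has a unique meromorphic section
$\chi_j$ whose only pole is $q_j$, with principal part $1/z_j$. The
sections $\chi_1,\dots,\chi_n$ form a basis of
$H^0(\cW_u(q_1+\dots+q_n))$. Put
$$\beta_{ij}=(b_jc_i-c_jb_i)\,\chi_j(q_i)\quad(i\ne j),\qquad
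\beta_{jj}=(b_jy-c_jx)(q_j).$$

\st{Proposition 1.} The functions \eqref{F} form a pseudopotential for
the system
\begin{equation}\label{model}
\sum_{j=1}^n\beta_{ij}\,u_{j,t_1}+c_i\,u_{i,t_2}-b_i\,u_{i,t_3}=0,
\qquad i=1,\dots,n.
\end{equation}
For small $u$ its dispersion polynomial is irreducible, and the
sections $\omega_a(u)$ map $Y_u$ birationally onto its dispersion
curve.

\st{Proof.} Differentiate the extension in \eqref{cousin} with respect
to $u_j$ at fixed $\zeta_i$. Since
$\partial z_i/\partial u_j=-\delta_{ij}/(2z_i)$, the section
$\partial_{u_j}\psi_2$ extends to $Y_u$ with at most one pole, at
$q_j$, where it has the principal part of $-x$. The same holds for
$\psi_3$ and $-y$. Therefore $\bF_{u_j}=-(0,b_j,c_j)\chi_j$. As
$\bF'=F_1'\,(1,x,y)$, we get
$$\bF'\times\bF_{u_j}=F_1'\,(b_jy-c_jx,\ c_j,\ -b_j)\,\chi_j.$$
The function $b_jy-c_jx$ is regular at $q_j$. So $(b_jy-c_jx)\chi_j$
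has at most simple poles at the $q_i$, and it equals
$\sum_i\beta_{ij}\chi_i$. This is \eqref{ps} for the system
\eqref{model}, with $\tilde\ell=F_1'\,(\chi_1,\dots,\chi_n)$.

The dispersion polynomial is nonzero, since at $k_1=0$ it equals
$\prod(c_ik_2-b_ik_3)$. It vanishes on the image of $Y_u$. For $u=0$
this image is an irreducible curve of degree $n$, so the polynomial is
irreducible at $u=0$ and hence nearby. As $\deg\cL_u=n$, the map
$Y_u\to\Gamma_u$ has degree one. $\square$

\section{Equivalence of the two criteria}

We return to the notation of Section 1. Let $\theta$ be a
$\C^3$-valued 1-form, $\alpha$ a scalar 1-form and $\sigma\not\equiv0$
a function on an open subset of $X$. Write
$\theta_v=\theta(\partial_v)$, $\alpha_v=\alpha(\partial_v)$,
$\alpha_0=\alpha(\partial_\zeta)$ and
$\Theta=d\theta+\alpha\wedge\theta$. Consider the equations
\begin{gather}
\theta(\partial_\zeta)=k,\qquad
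\det(e,k,\theta_v)=\sigma\,\ell A(e)v,\label{A}\\
\theta_v'-\partial_vk+\alpha_0\theta_v-\alpha_vk=0.\label{B}
\end{gather}
Equation \eqref{B} says that $\Theta(\partial_\zeta,\cdot)=0$. A
pseudopotential with $\bF'=wk$ gives a solution with $\Theta=0$, namely
\begin{equation}\label{dF}
d\bF=w\,\theta,\qquad dw=w\,\alpha,\qquad\tilde\ell=w^2\sigma\ell .
\end{equation}

\st{Lemma 2.} Equations \eqref{A}, \eqref{B} have a local solution if
and only if the system is genuinely nonlinear and, for generic $q$, the
covector $\mu$ at $q$ annihilates $r(q_j)$ for all residual points
$q_j$ of $q$. The solution is then unique and extends meromorphically
to $X$.

\st{Proof.} Given $\sigma$, equation \eqref{A} is solvable and
determines $\theta_v$ modulo $k$. Differentiating it, we see that
\eqref{B} modulo $k$ is equivalent to
\begin{equation}\label{Ceq}
\det(e,k',\theta_v)+\det(e,k,\partial_vk)=
\bigl(\sigma\ell'+(\sigma'+\alpha_0\sigma)\ell\bigr)A(e)v
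\quad\mbox{for all }e.
\end{equation}
We test this on the basis $k,k',k''$. For $e=k$ it follows from
\eqref{A}, because $\ell'A(k)=-\ell A(k')$. For $e=k'$ it reads
$$-\mu=\sigma\,\ell'A(k')+(\sigma'+\alpha_0\sigma)\,\ell A(k').$$
By Lemma 1(ii), $\mu$ is a combination of these two covectors exactly
when it annihilates the $r(q_j)$. The first coefficient is then nonzero
exactly when $\mu(r)\ne0$. In that case $\sigma$ and $\alpha_0$ are
determined. For $e=k''$, equation \eqref{Ceq} determines the remaining
component of $\theta_v$. Then \eqref{B} determines $\alpha_v$. All the
resulting expressions are meromorphic on $X$. $\square$

\medskip
The identity in the next lemma is a form of the linear equation for
potentials used in \cite{O3}. We regard $D_1,D_2$ as tangent vectors to
$X$ at the point $q=p_3$.

\st{Lemma 3.} If \eqref{A} and \eqref{B} hold, then $\theta(D_i)$ is
proportional to $k(p_i)$ for $i=1,2$, and
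\begin{equation}\label{curv}
\Theta(D_1,D_2)+\theta([D_1,D_2])\in\langle k(p_1),k(p_2)\rangle .
\end{equation}

\st{Proof.} Equation \eqref{A} with $e=k(p_i)$, $v=r(p_i)$ gives
$\theta(D_i)=\lambda k(p_i)+\tau k(q)$ for some functions
$\lambda,\tau$. By \eqref{B} and \eqref{Dk}, the $q$-derivative of
$\theta(D_i)=\theta_{r(p_i)}+f(p_i,q)k(q)$ lies in
$\langle k(p_i),k(q)\rangle$. Hence $\tau k'(q)$ lies in this plane, and
$\tau=0$. The left side of \eqref{curv} equals
$$D_1\theta(D_2)-D_2\theta(D_1)+\alpha(D_1)\theta(D_2)
-\alpha(D_2)\theta(D_1),$$
so \eqref{curv} follows from \eqref{Dk}. $\square$

\st{Proposition 2.} Condition (a) implies (b).

\st{Proof.} We first check the condition of Lemma 2 on residual
points, which is empty for $n=2$. Applying \eqref{comm} to $u$ gives
$$f(p_1,p_2)\;r'(p_2)\wedge r(p_1)\wedge r(p_2)=
\bigl(D_2r(p_1)-\partial_{r(p_1)}r(p_2)\bigr)\wedge r(p_1)\wedge r(p_2).$$
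Consider this near a pair where $p_2$ is generic and $p_1$ is a residual
point of $p_2$. Only finitely many tangents pass through a given point,
so $p_1$ is generic too. The line through $p_1,p_2$ is transversal to
the curve at $p_1$. Hence $f(p_2,p_1)$, and with it the right side, is
holomorphic. The trivector on the left is nonzero by Lemma 1(ii), so
$f(p_1,p_2)$ is holomorphic. Its denominator in \eqref{f} vanishes at
our pair, and therefore so does its numerator. This says that $\mu$ at
$p_2$ annihilates $r(p_1)$.

Lemma 2 now provides $\theta,\alpha,\sigma$. By \eqref{comm} and Lemma
3, $\Theta(D_1,D_2)\in\langle k(p_1),k(p_2)\rangle$. Fix a generic
point $q$. By \eqref{B}, $\Theta$ at $q$ is a 2-form in the $du_i$
alone, so
$$\det\bigl(k(p_1),k(p_2),\Theta(r(p_1),r(p_2))\bigr)=0
\quad\mbox{for all }p_1,p_2 .$$
Let $\gamma$ be a generic linear form on $\C^3$. Letting $p_1,p_2$ run
over the points of $\Gamma_u$ on the line $\gamma=0$ and using Lemma
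1(i), we get $\gamma(\Theta)=0$. Hence $\Theta=0$.

Differentiating, we get $d\alpha\wedge\theta=0$. The three components
of $\theta$ are linearly independent. Indeed, otherwise \eqref{A} would
give $\ell A(e)=0$ for all $e$ on a line, and this line would lie in
$\Gamma_u$. Therefore $d\alpha=0$, and \eqref{dF} can be solved locally
for $w$ and then for $\bF$. Now \eqref{A} becomes \eqref{ps}. The
entries of $\tilde\ell$ are independent by Lemma 1(i). $\square$

\st{Proposition 3.} Condition (b) implies (a).

\st{Proof.} The system is genuinely nonlinear by Lemma 2. Take generic
$p_1,p_2$. Let $\gamma=0$ be the line through them and $q_3,\dots,q_n$
the other points of $\Gamma_u$ on it. On functions of $(q,u)$ we have
$$[D_1,D_2]=\partial_v+\tau(q)\,\partial_q,\qquad
v=D_1r(p_2)-D_2r(p_1),\quad\tau=D_1f(p_2,q)-D_2f(p_1,q).$$
The line is generic, so by \eqref{f} the function $\tau$ is holomorphic
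at each $q_j$. Since $\Theta=0$, formula \eqref{curv} gives
$\gamma(\theta([D_1,D_2]))=0$ for all $q$. At $q=q_j$ this means
$\gamma(\theta_v)=0$. By \eqref{A}, $\ell(q_j)A(e)v=0$ for all $e$ on
the line. Lemma 1(i) then gives $v\in\langle r(p_1),r(p_2)\rangle$.

The first component of $v$ is zero. So $v=h\,(r(p_1)-r(p_2))$, where
$h(p_1,p_2)$ is symmetric. The field $[D_1,D_2]-h(D_1-D_2)$ is a
multiple of $\partial_q$ and is annihilated by $\gamma\circ\theta$.
Hence it is zero, which proves \eqref{comm}.

It remains to show that $[\partial_1,\partial_2]\epsilon_3=0$. Add a
fourth point $q$. By \eqref{comm} the derivation
$[\partial_1,\partial_2]$ annihilates $u$, $p_3$ and $q$, so
$$[\partial_1,\partial_2]\,\partial_3q=
f(p_3,q)\,[\partial_1,\partial_2]\epsilon_3 .$$
The cyclic sum of the left sides equals the cyclic sum of
$\partial_1[\partial_2,\partial_3]q$, which is zero. By \eqref{pole}
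the three functions $f(p_i,q)$ of $q$ are linearly independent. Hence
their coefficients vanish. $\square$

\st{Remark 1.} By Lemma 2 the pseudopotential is unique up to analytic
continuation, a constant factor and additive constants. Proposition 3
answers the question on hydrodynamic integrability in
\cite[Remark 13]{O2} for those systems of that paper which have as many
equations as unknowns and an irreducible dispersion polynomial.

\section{Classification for arbitrary $n$}

Let the system have a pseudopotential. By Lemma 2 the forms
$\theta,\alpha$ and the function $\sigma$ in \eqref{dF} are meromorphic
on $X$. By a {\it twisted function} we mean the product of the
multivalued function $w$ and a meromorphic function. Meromorphic vector
fields act on twisted functions by the rule $dw=w\alpha$, and they take
each $F_a$ to a twisted function.

For a linear form $\gamma\neq0$ put $F_\gamma=\gamma(\bF)$, and let
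$\Gamma^\gamma\subset\Gamma$ be the complement of the line $\gamma=0$.
Define
$$\delta^\gamma=\frac1{F_\gamma'}\,\partial_\zeta,\qquad
\nabla^\gamma_v=\partial_v-(\partial_vF_\gamma)\,\delta^\gamma .$$
These are the partial derivatives in the coordinates $(F_\gamma,u)$.

Let $\cW$ be the $\cO_\Gamma$-module of twisted functions generated on
$\Gamma^\gamma$ by the entries of $\tilde\ell/F'_\gamma$. This is
consistent on overlaps, where the ratio of two functions $F'_\gamma$ is
a unit. There is an exact sequence on $\PP^2\times U$,
\begin{equation}\label{res}
0\longrightarrow\cO(-2)^n\stackrel{A(k)}{\longrightarrow}\cO(-1)^n
\longrightarrow\cW\longrightarrow0 .
\end{equation}
Indeed, the cokernel of $A(k)$ has projective dimension one, so it is a
torsion-free $\cO_\Gamma$-module. It has rank one and maps onto $\cW$,
so it equals $\cW$. In the same way the restriction of $\cW$ to
$\Gamma_u$ is torsion-free of rank one. This restriction has no
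cohomology, since $\cO(-1)$ and $\cO(-2)$ have none on $\PP^2$. These
facts about determinantal curves are classical, see \cite{Be}.

Let $\cA$ be the sheaf of meromorphic functions $a$ on $\Gamma$ with
$a\cW\subset\cW$. It is the endomorphism sheaf of $\cW$, hence a
coherent $\cO_\Gamma$-algebra. The main step of the classification is
the following lemma. It holds at all points, including the
singularities of $\Gamma$ and of $\bF$.

\st{Lemma 4.} On $\Gamma^\gamma$ we have
$\nabla_v^\gamma\cW\subset\cW$ and $\delta^\gamma\cW\subset\cA$.

\st{Proof.} We work with stalks at a point $(k^0,u^0)$. It is enough to
treat one form $\gamma$ with $\gamma(k^0)\ne0$. Indeed, let
$\tilde\gamma$ be another one. Then $\delta^{\tilde\gamma}$ is a unit
times $\delta^\gamma$, and
$\nabla_v^{\tilde\gamma}=\nabla_v^\gamma-
(\nabla_v^\gamma F_{\tilde\gamma})\delta^{\tilde\gamma}$, where
$\nabla_v^\gamma F_{\tilde\gamma}\in\cW$ by \eqref{ps}.

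Choose a line $\gamma=0$ which avoids $k^0$ and meets $\Gamma_{u^0}$ in
$n$ distinct points $q_i$ whose tangents also avoid $k^0$. This is
possible because only finitely many tangents pass through $k^0$. Take
coordinates with $\gamma=k_1$, and put $x=k_2/k_1$, $y=k_3/k_1$.

For $u$ near $u^0$ use the right kernel vectors at the $q_i$ as a frame
$v_1,\dots,v_n$ on $U$, and combine the equations by means of the left
kernel vectors. By Lemma 1(i) we then have $A_2={\rm diag}(c_i)$ and
$A_3={\rm diag}(-b_i)$, with $b_ic_j\ne b_jc_i$ for $i\ne j$. Let
$m_{ij}$ be the entries of $A_1+xA_2+yA_3$. For $i\ne j$ they depend
only on $u$. The equation $m_{ii}=0$ defines the tangent at $q_i$, so
{\it $m_{ii}$ is a unit} in our local ring.

The entries $\chi_i$ of $\tilde\ell/F_1'$ generate $\cW$. Write
$\nabla_i=\nabla^\gamma_{v_i}$ and denote $\delta^\gamma$ by a dot. The
dot commutes with $\nabla_i$, and $x=\dot F_2$, $y=\dot F_3$. Equation
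\eqref{ps} gives
\begin{gather}
\nabla_iF_2=-b_i\chi_i,\qquad\nabla_iF_3=-c_i\chi_i,\qquad
\nabla_ix=-b_i\dot\chi_i,\qquad\nabla_iy=-c_i\dot\chi_i,\label{nab}\\
\sum_l\chi_l\,m_{lj}=0,\qquad j=1,\dots,n.\label{rel}
\end{gather}
By \eqref{rel}, for each $i$ the $\chi_j$ with $j\ne i$ already
generate $\cW$.

Apply $[\nabla_i,\nabla_j]=\nabla^\gamma_{[v_i,v_j]}$ to $F_2$ and
$F_3$. We find that $b_j\nabla_i\chi_j-b_i\nabla_j\chi_i$ and
$c_j\nabla_i\chi_j-c_i\nabla_j\chi_i$ lie in $\cW$. Hence
$\nabla_i\chi_j\in\cW$ for $i\ne j$.

Next apply $\nabla_i$ to \eqref{rel}. Using \eqref{nab} we obtain
$$m_{ij}\nabla_i\chi_i+(b_jc_i-c_jb_i)\,\dot\chi_i\chi_j\in\cW .$$
For $j=i$ this gives $\nabla_i\chi_i\in\cW$. For $j\ne i$ it then gives
$\dot\chi_i\chi_j\in\cW$, so $\dot\chi_i\in\cA$. By \eqref{nab} we get
$\nabla_i\cO_\Gamma\subset\cA$. The Leibniz rule now yields
$\nabla_i\cW\subset\cW$.

Finally, apply the dot to \eqref{rel}. This gives
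$(c_j\dot x-b_j\dot y)\chi_j\in\cA$. For $i\ne j$ it follows that both
$(c_j\dot x-b_j\dot y)\chi_i\chi_j$ and
$(c_i\dot x-b_i\dot y)\chi_i\chi_j$ lie in $\cW$. Hence
$\dot x\chi_i\chi_j$ and $\dot y\chi_i\chi_j$ lie in $\cW$, and so
$\dot x\chi_i,\dot y\chi_i\in\cA$. For any holomorphic $a(x,y,u)$ we
conclude that
$$\delta^\gamma(a\chi_i)=a\dot\chi_i+a_x\dot x\chi_i+a_y\dot y\chi_i
\in\cA.\qquad\square$$

\st{Proposition 4.} Condition (b) implies (c).

\st{Proof.} Let $\cY$ be the analytic spectrum of $\cA$. It is a reduced
complex space with finite bimeromorphic maps $X\to\cY\to\Gamma$, and
$\cW$ is a coherent sheaf on it. Let $\cL$ be the $\cA$-module generated
by the twisted fibrewise differentials $\omega_a=F_a'\,d\zeta$. It is the
pullback of $\cO(1)$. By Lemma 4 the fibrewise differential $\dd$ maps
$\cW$ to $\cL$.

Take a generic point $u^0$ and let $Y$ be the fibre of $\cY$ over it.
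Choose the $t_a$ so that $k_1=0$ is a generic line, meeting
$\Gamma_{u^0}$ in points $q_1,\dots,q_n$.

{\it The coordinates.} Near $q_i$ we have $X=\cY=\Gamma$, and a branch
of $w$ identifies $\cW$ and $\cL$ with holomorphic functions and
fibrewise 1-forms. The corresponding branch of $F_1$ has a
nondegenerate critical point on each fibre. By the Morse lemma with
parameters $F_1=z_i^2+\hat u_i(u)$, and we may assume
$\hat u_i(u^0)=0$. Then $d\hat u_i(v)=\partial_vF_1(q_i)$. By
\eqref{ps} this is a nonzero multiple of $\ell(q_i)A(e)v$, where $e$ is
a generic point of the line $k_1=0$. By Lemma 1(i) the $\hat u_i$ are
coordinates on $U$. We rename them $u_i$.

{\it The datum.} Let $\nabla=\nabla^{k_1}$. By Lemma 4 and the Leibniz
rule, $\nabla_v\cA\subset\cA$ where $k_1\ne0$. Thus the
$\nabla_{\partial/\partial u_i}$ are commuting holomorphic vector
fields on this part of $\cY$, and they lift the $\partial/\partial u_i$.
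Holomorphic vector fields on a complex space have local flows. Put
$\zeta_i=z_i|_{u=0}$ and define $Y^\circ$ as in Section 2. Its closure
is compact and avoids the $q_i$. So, for a small polydisc $U$, the
flows give an open embedding $Y^\circ\times U\to\cY$ over $U$.

In particular $Y$ is reduced. It is irreducible and birational to
$\Gamma_{u^0}$, since it lies between this curve and its normalization.
By \eqref{res} the restriction of $\cW$ to $Y$ is torsion-free of rank
one and has no cohomology. Hence the restrictions of
$\cW,\cL,\dd,\omega_a$ to $Y$ form a datum of degree $n$.

{\it Comparison with Section 2.} On $Y^\circ\times U$ the operator
$\nabla$ is the derivative in $u$. By Lemma 4, a column of local
generators of $\cW$ satisfies linear differential equations in $u$ with
holomorphic coefficients. Solving them along rays, we see that this
column is an invertible holomorphic matrix times its value at $u=0$.
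Thus $\cW$ is constant in $u$ on $Y^\circ\times U$.

The flows preserve $F_1$, so \eqref{glue} holds on the annuli. The glued
family $Y_u$ of Section 2 therefore maps to $\cY$ by a local
isomorphism. This map is an isomorphism over $u=0$, and hence over all
small $u$ by properness. It identifies $\cW_u$ with the restriction of
$\cW$.

The twisted functions $\nabla_vF_a$ are sections of $\cW$ over
$Y^\circ\times U$. Integrating them from $0$ to $u$, we get sections
$\psi_a(u)\in H^0(Y^\circ,\cW)$ such that $F_a=F_a|_{u=0}+\psi_a(u)$ for
every local branch. Since $F_a$ is holomorphic near each $q_i$, these
sections satisfy \eqref{cousin}. By uniqueness $\bF$ is the
pseudopotential \eqref{F}, up to a constant factor and additive
constants. By \eqref{ps} the system is equivalent to \eqref{model}.
$\square$

\medskip
Propositions 1--4 prove the Theorem.

\section{Rational case and the case $n=2$}

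Let $Y=\PP^1$. Then $\cW=\cO(-1)$ and $\cL=\cO(n)$, so the symbol of
$\dd$ vanishes on a divisor $\sum m_i\lambda_i$ of degree $n+3$. Choose
a local coordinate $\eta_i$ on $Y^\circ$ centred at $\lambda_i$. Choose
also a global coordinate $\zeta$ on $Y_u\cong\PP^1$, holomorphic in $u$,
for which $\infty$ is ordinary. Then $\lambda_i=\lambda_i(u)$ and
$$\eta_i=\eta_{i,1}(u)(\zeta-\lambda_i)+\dots+
\eta_{i,m_i-1}(u)(\zeta-\lambda_i)^{m_i-1}+O((\zeta-\lambda_i)^{m_i}).$$
Let $J$ be the $(n+3)$-dimensional space of the jets
$(\lambda_i,\eta_{i,1},\dots,\eta_{i,m_i-1})_i$. M\"obius
transformations of $\zeta$ act on it locally. Put
$P=\prod(\zeta-\lambda_i)^{m_i}$, and denote by $[\ ]_i$ the principal
part at $\lambda_i$.

\st{Proposition 5.} The map $U\to J$ is a local isomorphism onto a
transversal to the M\"obius orbits. There are constants $s_{ij}$ with
$\sum_is_{i1}=1$, and polynomials $\phi_a$ in $\zeta$ of degree at most
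$n$ with coefficients depending on $u$, such that
\begin{equation}\label{rat}
F_a'=\frac{W\phi_a}{P},\qquad
\partial_vF_a=W\sum_i\Bigl[\frac{\partial_v\eta_i}{\eta_i'}\,
\frac{\phi_a}{P}\Bigr]_i,\qquad
\frac{W'}{W}=\sum_i\sum_{j=1}^{m_i}s_{ij}
\Bigl[\frac{\eta_i'}{\eta_i^{\,j}}\Bigr]_i .
\end{equation}

\st{Proof.} Let $W$ be a nowhere vanishing section of $\cW_u(\infty)$,
viewed as a multivalued function. The sections of $\cL_u$ are
$W\phi\,d\zeta/P$ with $\deg\phi\le n$. This gives the first formula.

Near $\lambda_i$ the function $W$ is a unit times a generator of $\cW$
which depends on $\eta_i$ only. The logarithmic differential of this
generator has a pole of order at most $m_i$. Also
$W'/W=1/\zeta+O(\zeta^{-2})$ at infinity. This gives the third formula
and the sum of the residues.

On $Y^\circ$ the derivative of $F_a$ at fixed $\zeta$ differs from the
section $\partial_v\psi_a$ of $\cW$ by the contraction of $\omega_a(u)$
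with a holomorphic vector field. Near $\lambda_i$ this contraction is
$F_a'\,\partial_v\eta_i/\eta_i'$. On the discs $B_j$ the derivative is
holomorphic. Hence $\partial_vF_a/W$ is rational, vanishes at infinity
and has the stated principal parts. This gives the second formula.

Suppose that the image of $v$ is tangent to a M\"obius orbit. After a
$u$-dependent M\"obius change of $\zeta$ the jets are stationary along
$v$. Then $\partial_v\bF=0$ by \eqref{rat}, and $v=0$ by \eqref{ps}.
The orbits have dimension three, because a nonzero vector field on
$\PP^1$ cannot have $n+3$ zeros. As $\dim J=n+3$, the first claim
follows. $\square$

\st{Remark 2.} Let all $m_i=1$. We can place three of the $\lambda_i$ at
$0,1,\infty$ and take the others as the fields $u_i$. The same proof
applies, with sums and products over the finite points and with no
condition on the sum of their exponents. It gives
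$$W=\prod_i(\zeta-\lambda_i)^{s_{i1}},\qquad F_a'=\frac{W\phi_a}P,\qquad
\partial_{u_i}F_a=-\frac{W\,\phi_a(u_i)}{P'(u_i)\,(\zeta-u_i)} .$$
This is the family of \cite{O1}, with $s_{i1}=1-s_i$.

\st{Corollary.} Every genuinely nonlinear two-component system which is
integrable by hydrodynamic reductions and has a nondegenerate
dispersion conic is given, near a generic point, by \eqref{rat}. Here
$(m_i)$ is one of the seven partitions of $5$.

\st{Proof.} A curve $Y$ with a finite birational map onto a smooth conic
is $\PP^1$. $\square$

\section{Higher genus and singular curves}

\st{Proposition 6.} Let $n\ge3$. A system satisfying the conditions of
the Theorem, with dispersion curve of geometric genus $g\ge0$, exists if
and only if $3g\le n+2$. In particular, for $n\ge4$ the dispersion curve
is always singular.

\st{Proof.} Take a datum and let $\nu:C\to Y$ be the normalization. The
symbol of $\dd$ embeds $\cW\otimes\cL^{-1}$ into the sheaf of
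derivations of $\cO_Y$. By Seidenberg's theorem \cite{Se}, a derivation
of a Noetherian domain containing $\mathbb Q$ preserves its integral
closure. Hence $\cW\otimes\cL^{-1}\subset\nu_*T_C$. The Euler
characteristics of these sheaves are $-n$ and $3-3g$, so $3g\le n+3$.

If equality holds, the two sheaves coincide. Then $\cW$ is the direct
image of the line bundle $T_C\otimes\nu^*\cL$, and $\dd$ is a
holomorphic connection on this bundle. So the bundle has degree $0$. It
has no cohomology, so its degree is also $g-1$. This gives $g=1$ and
$n=0$, which is impossible. Hence $3g\le n+2$.

Conversely, let $3g\le n+2$. Take a smooth curve $Y$ of genus $g$ with
canonical bundle $K$, a line bundle $\cW$ of degree $g-1$ without
sections, and an effective divisor $E$ of degree $n+3-3g\ge1$. (This
count of points agrees with \cite{O2}.) Put $\cL=\cW\otimes K(E)$, a
bundle of degree $n$. The obstruction to a connection $\dd:\cW\to\cL$
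lies in $H^1(K(E))=0$.

Unless $(g,n)=(2,4)$, we have $n\ge2g+1$. Then $\cL$ is very ample and
three general sections complete the datum. For $(g,n)=(2,4)$ the bundle
$\cL$ has three independent sections and no base points. They give a
birational map unless they give a double cover of a conic, that is,
unless $\cL=K^2$. But then $\cW=K(-E)$ with $\deg E=1$ would have a
section. Now apply Proposition 1, noting that the gluing \eqref{glue}
preserves the genus.

The last claim holds because $(n-1)(n-2)/2>(n+2)/3$ for $n\ge4$.
$\square$

\st{Proposition 7.} For each $n\ge3$ there are systems satisfying the
conditions of the Theorem which are not equivalent, on any open set, to
a system attached to a smooth curve $Y$.

\st{Proof.} Take distinct $\lambda_1,\dots,\lambda_{n+2}\in\C$, a number
$\kappa\ne0,1$, and $W=\prod(\zeta-\lambda_i)^{s_i}$ with $\sum s_i=0$
and $s_1s_2\ne0$. Let $Y$ be $\PP^1$ with $\lambda_1$ and $\lambda_2$
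glued to a node. Let $\cW$ consist of the products $Wa$, and $\cL$ of
the products $W\beta$. Here $a$ is a local holomorphic function, $\beta$
is a local 1-form with at most simple poles at the $\lambda_i$, and at
the node
$$a(\lambda_1)=\kappa\,a(\lambda_2),\qquad
s_2\,{\rm res}_{\lambda_1}\beta=\kappa\,s_1\,{\rm res}_{\lambda_2}\beta .$$
The form $d(Wa)/W$ has residue $s_ia(\lambda_i)$ at $\lambda_i$, so
$d\cW\subset\cL$. The curve $Y$ has arithmetic genus one. The line
bundle $\cW$ is nontrivial of degree zero, so it has no cohomology. The
line bundle $\cL$ has degree $n\ge3$, so it is very ample. Three general
sections complete a datum.

For any datum, the row $\tilde\ell$ from the proof of Proposition 1
embeds the cokernel of $A(k)$, as in \eqref{res}, into the direct image
of $\cW_u$ on $\Gamma_u$. Both sheaves have Euler characteristic zero,
so they are equal. If $\cW$ is invertible, it follows that $Y_u$ is the
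spectrum of the endomorphism sheaf of this cokernel. Thus $Y_u$ is
invariant under equivalence. It is nodal for all $u$ in our example, and
smooth for all $u$ when $Y$ is smooth. $\square$

\section{Discussion}

No differential equation in $u$ enters the definition of a datum. The
Theorem therefore replaces the overdetermined integrability conditions
by algebraic data on a single curve. For a smooth curve these are a line
bundle with a meromorphic connection and three sections. For singular
curves one has to choose compatible local modules $\cW$ and $\cL$ at the
singular points. We have not tried to list their normal forms.

Three classes lie outside the Theorem. Linearly degenerate systems with
irreducible dispersion curve have no pseudopotential in the present
sense, by Lemma 2, although some of them are integrable \cite{OS3}.
There are integrable systems with reducible dispersion curve \cite{FK3}.
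Finally, there are the systems of \cite{OS1,OS2,O2} with more equations
than unknowns. It would be interesting to find analogues of Lemma 4 for
the last two classes.

\end{document}
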